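# A short proof of the Deligiannidis–Utev theorem on the variance of stationary sums

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deligiannidis and Utev proved that the variance of the partial sums of a stationary sequence is regularly varying of index $\gamma\in(0,2)$ if and only if the spectral mass of $[-x,x]$ is regularly varying of index $2-\gamma$ at the origin. We give a short elementary proof, with the exact constant and an arbitrary slowly varying factor. The hard implication follows from one trigonometric identity, Fourier inversion for a smooth bump function, and dominated convergence. No Tauberian theorem, compactness argument or distribution theory is used.

## 1. Introduction

Let $X_1,X_2,\dots$ be a centred weakly stationary sequence with spectral measure $F$ on $[-\pi,\pi]$. Put
$$S_n=X_1+\dots+X_n,\qquad G(x)=F([-x,x])\quad(x\ge0).$$
Let $L$ be slowly varying at infinity: $L$ is positive and measurable, and $L(\lambda T)/L(T)\to1$ as $T\to\infty$ for every $\lambda>0$.

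**Theorem** (Deligiannidis–Utev [3, Theorem 1.1]). *Let $0<\gamma<2$ and $0\le K<\infty$, and put*
$$C(\gamma)=\frac{\Gamma(1+\gamma)\sin(\pi\gamma/2)}{\pi(2-\gamma)}.$$
*The following are equivalent:*

*(i)* $\displaystyle \frac{G(x)}{x^{2-\gamma}L(1/x)}\to C(\gamma)K$ *as* $x\downarrow0$;

*(ii)* $\displaystyle \frac{\operatorname{var}(S_n)}{n^{\gamma}L(n)}\to K$ *as* $n\to\infty$.

*In particular, $\operatorname{var}(S_n)/n\to K$ if and only if $G(x)/x\to K/\pi$.*

### Earlier work

For $\gamma=1$, $L=1$ and absolutely continuous $F$, the result goes back to Hardy and Littlewood [7], as explained in [3].

The only published proof of the full statement that I know is the original one [3]; the sequel [2] quotes the result. Its main work is the implication (ii)⇒(i). That proof first bounds $G$ in terms of the variance and extracts subsequential limits of the rescaled spectral measures by Helly's theorem. It then derives an integral equation for these limits and solves it by Fourier analysis of tempered distributions.

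Recently Elovatskii and Podvigin [5] gave a spectral criterion for exact power-law asymptotics, for all possible exponents. I know that paper only through its abstract and keywords. The abstract mentions no slowly varying factor, and the keywords include "distribution".

One can also approach the theorem through Pitman's Tauberian theorem for characteristic functions [9], or through the Tauberian theorems of Karamata and Wiener (see [1]). Such a reduction leaves the main difficulty inside the quoted theorem.

### What is new

The contribution is the proof, and chiefly the proof of (ii)⇒(i) in Step 3 below. Weight the spectral measure by the Fejér kernel. The result is a finite positive measure whose cosine transform is a second difference of the variance function. Hypothesis (ii) therefore says directly that these cosine transforms converge boundedly, and no integral equation has to be solved.

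Apart from the basic theorems of integration, the whole proof uses three textbook facts.

1. **Potter's bound** [1, Theorem 1.5.6]. For all $A>1$ and $\delta>0$ there is $s_0>0$ such that $L(s)/L(T)\le A\max(s/T,T/s)^\delta$ for all $s,T\ge s_0$.
2. **Fourier inversion.** Every even, smooth, compactly supported function on $\mathbb R$ has the form $y\mapsto\int_{\mathbb R}a(t)\cos(ty)\,dt$ with $a\in L^1(\mathbb R)$.
3. **Euler's integral.** $\int_0^\infty s^{\gamma-1}(1+s^2)^{-1}ds=\pi/(2\sin(\pi\gamma/2))$ for $0<\gamma<2$.

The weighting device is classical in other settings. Dobrushin and Major [4] (see also [8, Lemma 8.1]) use it to obtain convergence of rescaled spectral measures under the stronger hypothesis that the covariances themselves vary regularly, which corresponds to $1<\gamma<2$. A similar device appears in the theory of infinitely divisible laws [6, Chapter XVII]. For the easier implication (i)⇒(ii) we use the usual truncation argument, as does [3].

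## 2. Proof of the theorem

### Notation

Put $g(T)=T^\gamma L(T)$. Potter's bound with $A$ close to $1$ shows that $g(T)\sim g(\lfloor T\rfloor)$.

Now take $A=2$ and $\delta=\gamma/2$, and replace $L(s)$ by $L(\max(s,s_0))$. This affects neither (i) nor (ii). Afterwards $1/L$ is bounded on bounded intervals, and Potter's bound holds for all $s,T>0$. Hence
$$g(T/y)\le 2y^{-\gamma/2}g(T)\qquad(T>0,\ y\ge1).\tag{1}$$
Taking $y=T$ shows that $g(T)\to\infty$.

We regard $G$ as the distribution function of a measure on $[0,\infty)$. This measure is carried by $[0,\pi]$ and has total mass $m=\operatorname{var}(X_1)$. Integrals without limits are over $[0,\infty)$ and include any atom at $0$. All kernels are defined at $0$ by continuity.

For real $t$, put
$$k_t(y)=\frac{2(1-\cos ty)}{y^2}=\Big(\frac{\sin(ty/2)}{y/2}\Big)^2,\qquad k=k_1,\qquad W(t)=\int k_t\,dG.$$
Define the rescaled distribution functions and their intended limit by
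$$G_T(y)=\frac{T^2}{g(T)}\,G(y/T),\qquad H(y)=C(\gamma)K\,y^{2-\gamma}.$$
Since $T^2k_t(Tx)=k_{tT}(x)$, we have
$$\int k_t\,dG_T=\frac{W(tT)}{g(T)}.\tag{2}$$
With $x=1/T$, statement (i) reads
$$G_T(1)\to H(1)\qquad(T\to\infty).\tag{i$'$}$$

### Step 1. From integer time to real time

By the definition of the spectral measure,
$$\operatorname{var}(S_n)=\int\Big(\frac{\sin(nx/2)}{\sin(x/2)}\Big)^2dG(x).$$
Let $T\ge1$, $n=\lfloor T\rfloor$ and $u=x/2\in(0,\pi/2]$. Since $\cot u\le 1/u\le1/\sin u$,
$$\Big|\frac{\sin Tu}{u}-\frac{\sin nu}{\sin u}\Big|\le (T-n)+\Big(\frac1{\sin u}-\frac1u\Big)\le1+\tan\frac u2\le2.$$
The triangle inequality in $L^2(dG)$ gives
$$\big|\sqrt{W(T)}-\sqrt{\operatorname{var}(S_n)}\big|\le2\sqrt m.$$
Because $g(T)\sim g(n)\to\infty$, statement (ii) is equivalent to
$$W(T)/g(T)\to K\qquad(T\to\infty).\tag{ii$'$}$$

### Step 2. The constant

Insert $\Gamma(1+\gamma)y^{-1-\gamma}=\int_0^\infty s^\gamma e^{-sy}\,ds$ and apply Tonelli's theorem:
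$$\Gamma(1+\gamma)\int_0^\infty\frac{1-\cos y}{y^{1+\gamma}}\,dy=\int_0^\infty s^\gamma\Big(\frac1s-\frac{s}{1+s^2}\Big)ds=\int_0^\infty\frac{s^{\gamma-1}}{1+s^2}\,ds=\frac{\pi}{2\sin(\pi\gamma/2)}.$$
By scaling and the definition of $C(\gamma)$, it follows that
$$\int k_t\,dH=2(2-\gamma)C(\gamma)K\int_0^\infty\frac{1-\cos ty}{y^{1+\gamma}}\,dy=K|t|^\gamma\qquad(t\in\mathbb R).\tag{3}$$

### Step 3. (ii′) implies (i′)

The function $W$ is even, $W(0)=0$, and $g(|t|T)/g(T)\to|t|^\gamma$ for $t\ne0$. So (ii′), (2) and (3) give
$$\int k_t\,dG_T\to\int k_t\,dH\qquad\text{for every }t\in\mathbb R.$$
The formula $\cos((t+1)y)+\cos((t-1)y)=2\cos(ty)\cos y$ yields the key identity
$$2\cos(ty)\,k(y)=k_{t+1}(y)+k_{t-1}(y)-2k_t(y).\tag{4}$$
Hence, for every real $t$,
$$\rho_T(t):=\int\cos(ty)\,k(y)\,dG_T(y)\ \longrightarrow\ \rho(t):=\int\cos(ty)\,k(y)\,dH(y).$$
Since $k\ge0$, we also have $\sup_t|\rho_T(t)|=\rho_T(0)\le K+1$ for all large $T$.

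Let $\varphi$ be even, smooth and supported in $[-2,2]$. The function $k$ is even, smooth and strictly positive on $(-2\pi,2\pi)$. So $\varphi/k$, extended by zero, is even, smooth and compactly supported. By Fourier inversion there is $a\in L^1(\mathbb R)$ such that
$$\varphi(y)=k(y)\int_{\mathbb R}a(t)\cos(ty)\,dt\qquad\text{for all }y.$$
The measures $k\,dG_T$ and $k\,dH$ are finite. Fubini's theorem and dominated convergence therefore give
$$\int\varphi\,dG_T=\int_{\mathbb R}a(t)\rho_T(t)\,dt\ \longrightarrow\ \int_{\mathbb R}a(t)\rho(t)\,dt=\int\varphi\,dH.$$

Given $0<\varepsilon<1$, apply this to two such functions $\varphi_\pm$ satisfying
$$\mathbf 1_{[0,1-\varepsilon]}\le\varphi_-\le\mathbf 1_{[0,1]}\le\varphi_+\le\mathbf 1_{[0,1+\varepsilon]}\quad\text{on }[0,\infty).$$
We obtain
$$H(1-\varepsilon)\le\liminf_{T\to\infty}G_T(1)\le\limsup_{T\to\infty}G_T(1)\le H(1+\varepsilon).$$
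Letting $\varepsilon\downarrow0$ proves (i′).

### Step 4. (i′) implies (ii′)

The number $B=\sup_{s>0}G_s(1)$ is finite. Indeed, $G_s(1)$ converges as $s\to\infty$, and $G_s(1)\le ms^{2-\gamma}/L(s)$ is bounded on bounded intervals.

For $y>0$, the definition of $G_T$ gives
$$G_T(y)=y^2\,\frac{g(T/y)}{g(T)}\,G_{T/y}(1).$$
By (i′), it follows that $G_T(y)\to H(y)$ for every $y>0$. By (1), it also follows that $G_T(y)\le2By^{2-\gamma/2}$ for $y\ge1$. The limit $H$ obeys the same bound.

Fix $M\ge1$. Integration by parts and bounded convergence give
$$\int_{[0,M]}k\,dG_T=k(M)G_T(M)-\int_0^Mk'(y)G_T(y)\,dy\ \longrightarrow\ \int_{[0,M]}k\,dH.$$
For the tail, use $k(y)\le4y^{-2}=8\int_y^\infty u^{-3}du$ and Tonelli's theorem:
$$0\le\int_{(M,\infty)}k\,dG_T\le8\int_M^\infty\frac{G_T(u)}{u^3}\,du\le\frac{32B}{\gamma}M^{-\gamma/2}.$$
The same estimate holds with $H$ in place of $G_T$. Letting $T\to\infty$ and then $M\to\infty$ gives $\int k\,dG_T\to\int k\,dH$. By (2) and (3) with $t=1$, this is (ii′).

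Thus (i) and (ii) are equivalent. The last assertion of the theorem is the case $\gamma=1$, $L=1$, since $C(1)=1/\pi$. ∎

## 3. Remarks

**Where the saving comes from.** The table compares the two proofs of (ii)⇒(i).

| Task | In [3] | Here |
|---|---|---|
| Control the rescaled measures | Two-sided variance inequalities, an a priori bound on $G$, and a tail estimate | $\lvert\rho_T(t)\rvert\le\rho_T(0)$ |
| Produce a limit | Helly's theorem and a diagonal argument | Not needed, since $H$ is written down in advance |
| Identify the limit | An integral equation, an improper sine transform, and inversion of a tempered distribution | Identity (4) and inversion of a bump function |
| Interchange limits | A uniform alternating-series bound for oscillatory integrals | All integrals converge absolutely |

Identity (4) is the spectral form of a familiar fact: the variances of block sums determine the covariances between block sums. The limit
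$$\rho(t)=\tfrac K2\big(|t+1|^\gamma+|t-1|^\gamma-2|t|^\gamma\big)$$
is the covariance function of fractional Gaussian noise with Hurst index $\gamma/2$.

**The endpoint $\gamma=2$.** The same proof gives the theorem for $\gamma=2$, with $C(2)=1$. Take $dH$ to be the point mass of size $K$ at $0$. Then (3) holds because $k_t(0)=t^2$, and Steps 1, 3 and 4 are unchanged.

**Continuous time.** For a mean-square continuous weakly stationary process, the spectral measure is a finite measure on $\mathbb R$, and $\operatorname{var}\int_0^TX_t\,dt=W(T)$ exactly. Only Step 1 used the fact that $dG$ is carried by $[0,\pi]$. Steps 2–4 therefore prove the continuous-time theorem, with the same constant.
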